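\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\SD}{\mathscr{D}}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\SR}{\mathscr{R}}
\newcommand{\RB}{\mathrm{B}}
\newcommand{\RD}{\mathrm{D}}
\newcommand{\RW}{\mathrm{W}}
\newcommand{\tA}{\widetilde{\mathrm{A}}}
\newcommand{\tB}{\widetilde{\mathrm{B}}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
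\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Overconvergent representations for Frobenius-iterate towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a finite extension of $\Q_p$. Each lift $f$ of the $q$-power Frobenius over $\CO_F$ defines towers of $p$-adic fields and a theory of \'etale $\varphi$-modules. The cyclotomic, Kummer and Lubin--Tate theories are special cases. We determine the overconvergent Galois representations for every $f$. The isogeny class of $f$ has a field of definition $F_f\subset F$, and the overconvergent representations are exactly the $F_f$-analytic ones, up to a twist that can only occur for potentially abelian towers. In particular, the Cherbonnier--Colmez theorem holds for $f$ if and only if $f$ is isogenous to an iterate of a lift of the $p$-power Frobenius with unramified coefficients. We also show that a representation which is overconvergent for two non-isogenous lifts has finite monodromy.
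\end{abstract}

\tableofcontents

\section*{Introduction}

This paper concerns the \'etale $\varphi$-modules attached to Frobenius-iterate towers. These towers were introduced by Cais and Davis \cite{CD}, and Cais and Liu \cite{CL} extended a large part of Kisin's theory to them. They include the cyclotomic, Kummer and Lubin--Tate towers.

Let $F$ be a finite extension of $\Q_p$, with uniformizer $\pi$ and residue field $k_F$ of order $q$. Let $k\supset k_F$ be a perfect field. Write $\RW_F$ for the $\CO_F$-Witt vectors, and put $F_k=\RW_F(k)[1/p]$ and $\FS=\CO_{F_k}[[u]]$. A {\it Frobenius lift} is a series $f\in u\FS$ with $f\equiv u^q \bmod \pi$. We extend the $q$-Frobenius $\varphi$ of $F_k$ to $\FS$ by $\varphi(u)=f(u)$. Let $K$ be a finite totally ramified extension of $F_k$ with uniformizer $\pi_0$, and choose $\pi_n$ in the maximal ideal of $\CO_{\bar K}$ such that $f^{\varphi^{-n}}(\pi_n)=\pi_{n-1}$. Then $K_\infty=\cup_nK(\pi_n)$ is a {\it Frobenius-iterate tower}.

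The group $H=\Gal(\bar K/K_\infty)$ is the absolute Galois group of $k((\bar u))$. By Fontaine \cite{Fo}, its $F$-representations correspond to \'etale $\varphi$-modules over $\SE=\FS[1/u]^\wedge[1/p]$. A representation of $H$, or of $G_K$, is {\it overconvergent} if its $\varphi$-module descends to the subfield $\SE^\dagger$ of series that converge on some annulus $r\leq|u|<1$. We study the problem of deciding which representations of $G_K$ are overconvergent.

The answer is known in two situations. When $F=\Q_p$, all representations are overconvergent. For the cyclotomic tower this is the theorem of Cherbonnier and Colmez \cite{CC}. For the Kummer tower it was a question of Caruso \cite{Ca}, settled by Gao--Liu \cite{GL} and Gao--Poyeton \cite{GP}. Du and Liu \cite{DL} treated general lifts over $\Q_p$, with $k$ finite, by prismatic methods. The second situation is that of Lubin--Tate towers with $F\neq\Q_p$. There Fourquaux and Xie \cite{FX} found representations that are not overconvergent, Berger \cite{Be2} proved that $F$-analytic representations are overconvergent, and Berger and Fourquaux \cite{BF} proved the classification conjectured by Colmez. For general towers over $F\neq \Q_p$, the only result known to us is that $F$-crystalline representations have finite height, proved in \cite{CL} for $q=p$. The arguments in the Lubin--Tate case rest on the action of a $p$-adic Lie group, which is not available in general.

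We solve the problem for all $F$ and $f$. There is a unique $\varphi$-equivariant embedding of $\FS$ in $\RW_F(k[[\bar u]]^{\perf})$ that lifts the inclusion of $k[[\bar u]]$. Put $\FS_{f,\infty}=\cup_n\varphi^{-n}(\FS)$. We call two lifts $f$ and $g$ {\it isogenous} if $\FS_{f,\infty}=\FS_{g,\infty}$. Concretely, $\FS_{g,\infty}\subset\FS_{f,\infty}$ means that $h^\varphi\circ f=g^{\varphi^n}\circ h$ for some $n$ and some $h\equiv u^{q^n}\bmod\pi$.

After replacing $k$ by $\bar k$, there is a smallest subfield $F'\subset F$ such that $\FS_{f,\infty}$ is spanned over $\CO_F$ by a Frobenius-stable subring of $\RW_{F'}(\bar k[[\bar u]]^\perf)$ (Proposition \ref{prop:field}). We denote it by $F_f$.

An $F$-representation $V$ of an open subgroup of $G_K$, or of the inertia group $I_K$, has a Sen operator $\Theta_\tau$ for each embedding $\tau:F\rightarrow\bar K$. For $F'\subset F$, we say that $V$ is {\it $F'$-analytic} if $\Theta_\tau=0$ whenever $\tau|_{F'}\neq\id$. Every representation is $\Q_p$-analytic.

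\begin{thm}\label{thm:A}
Every $F_f$-analytic representation of $G_K$ is overconvergent.
\end{thm}

The proof starts from the cyclotomic theorem. It recovers the overconvergence theorems for the other towers mentioned above.

We call the tower {\it potentially abelian} if $I_K$ has an open subgroup $G$ in which $G\cap H$ is normal with abelian quotient. Our main result is the following converse.

\begin{thm}\label{thm:B}
Let $V$ be an $F$-representation of $G_K$.
\begin{enumerate}
\item If the tower is not potentially abelian, then $V$ is overconvergent if and only if it is $F_f$-analytic.
\item In general, $V$ is overconvergent if and only if there are a finite extension $L$ of $F$, an open subgroup $G$ of $I_K$ and an $F_f$-analytic $L$-representation of $G$ that is isomorphic to $L\otimes_FV$ on $G\cap H$.
\end{enumerate}
\end{thm}

For Lubin--Tate towers, (b) is essentially \cite[Theorem A]{BF}. Theorem \ref{thm:B} gives the exact range of validity of the Cherbonnier--Colmez theorem.

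\begin{cor}\label{cor:C}
The following conditions are equivalent.
\begin{enumerate}
\item All $F$-representations of $G_K$ are overconvergent.
\item The Tate module of the Tate curve $\mathbb{G}_{\mathrm m}/p^{\Z}$, tensored with $F$, is overconvergent.
\item $F_f=\Q_p$; that is, over $\bar k$ the lift $f$ is isogenous to an iterate of a lift of the $p$-power Frobenius to $\RW(\bar k)[[u]]$.
\end{enumerate}
\end{cor}

For example, let $F\neq\Q_p$ and $f=u^q+au$. If $a=0$, all representations are overconvergent. But there are arbitrarily small $a$ for which even the cyclotomic character is not (Remark \ref{rem:example}).

One step in the proof is a rigidity theorem that does not involve $K$.

\begin{thm}\label{thm:D}
If an $F$-representation of the Galois group of $k((\bar u))$ is overconvergent for two Frobenius lifts that are not isogenous, then inertia acts on it through a finite quotient.
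\end{thm}

In place of a Lie algebra action we construct a derivation $\fd$. It is defined on a subring of the perfect period ring, and it records the first order error in approximating an element by analytic functions of $\varphi^{-n}(u)$. A convexity argument shows that solutions of \'etale Frobenius equations with coefficients in this subring lie in it again. An overconvergent representation of $G_K$ then carries two connections over $\fd$. Their difference is linear, an observation that Fourquaux and Xie use for two derivatives of the Lubin--Tate action in \cite[proof of Theorem 0.4]{FX}. Here the difference is a meromorphic section of a vector bundle of negative slope on the Fargues--Fontaine curve, and its residues are the operators $\Theta_\tau$ with $\tau|_{F_f}\neq\id$. We show that this section vanishes unless the tower is potentially abelian.

The paper is organized as follows. Section \ref{sec:rings} introduces the period rings, a criterion for overconvergence and the field $F_f$. In Section \ref{sec:Phi} we modify bases of cyclotomic $(\varphi,\Gamma)$-modules and prove Theorem \ref{thm:A}. In Section \ref{sec:d} we construct $\fd$ and prove Theorem \ref{thm:D}. The section described above is studied in Section \ref{sec:Omega}. Theorem \ref{thm:B} and Corollary \ref{cor:C} are proved in Section \ref{sec:class}.

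\section{Frobenius-iterate towers and overconvergent representations}\label{sec:rings}

We keep the notation of the introduction. Representations are continuous and finite dimensional.

\subsection{The rings of periods}

Let $C$ be the completion of $\bar K$. Put $\bar u=(\pi_n\bmod\pi)_n\in C^\flat$ and $E=k((\bar u))$. The tilt of $\widehat K_\infty$ is the completed perfection of $E$, so $H=G_E$. Put $\tA^+=\RW_F(\CO_{C^\flat})$, $\tA=\RW_F(C^\flat)$ and $\tB=\tA[1/p]$. Fontaine's map $\theta:\tA^+\rightarrow\CO_C$ sends $\varphi^{-n}(u)$ to $\pi_n$. Its kernel is generated by $Q=Q(u)$, the Eisenstein polynomial of $\pi_0$ over $F_k$ (see \cite{CD} and \cite[\S2.1]{CL}).

For $y=\sum\pi^i[y_i]\in\tB$ and $\rho>0$ put $|y|_\rho=\sup|\pi|^i|y_i|^\rho$, and let $|y|_0$ be the $\pi$-adic norm. Let $\tB^\dagger$ be the field of those $y$ for which $|y|_\rho<\infty$ when $\rho$ is small. For a compact interval $I\subset(0,\infty)$ with rational end points, let $\tB^I$ be the usual completion for $|\cdot|_I=\sup_{\rho\in I}|\cdot|_\rho$. Let $\widetilde\SR$ be the extended Robba ring. We use the following facts from \cite[\S\S5--6]{KL} and \cite{FF}.

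$\bullet$ The norm $|\cdot|_\rho$ is multiplicative, $|\varphi(y)|_{\rho/q}=|y|_\rho$, and $\log|y|_\rho$ is convex in $\rho$. On $\tA^+[1/p]$ we have $|\cdot|_\rho\leq|\cdot|_0$.

$\bullet$ An element $y$ of $\widetilde\SR$ lies in $\tB^\dagger$ if and only if $|y|_\rho$ is bounded as $\rho\rightarrow0$. In that case $|y|_\rho\rightarrow|y|_0$.

$\bullet$ The rings $\tB^I$ are principal ideal domains. The $\varphi$-modules over $\widetilde\SR$ are the vector bundles on the Fargues--Fontaine curve $X_F$. We have $H^0(X_F,\CO)=F$, and a bundle with negative slopes has no nonzero section. Semistable bundles of a given slope form a semisimple category, equivalent to that of isoclinic isocrystals over $\bar k$ of the opposite slope.

The points of $X_F$ above the point $\infty$ of $X=X_{\Q_p}$ have residue field $C$ and correspond to the embeddings $\tau:F\rightarrow C$. Fontaine's element $t$ satisfies $\varphi(t)=qt$. Its zeros in $\tB^I$ are simple, and they are the points above $\infty$. The points above $\tau=\id$ are the zeros of the elements $\varphi^n(Q)$.

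We call $I=[r',r]$ {\it good} if $r/q^2<r'<r/q$ and $t$ is invertible on $I^\circ=I\cap q^{-1}I$. There are good intervals arbitrarily close to $0$. A vector bundle on $X_F$ is a finite free $\tB^I$-module glued to itself by $\varphi$ over $I^\circ$. Its sections are the elements $y$ with $\varphi(y)=y$ over $I^\circ$.

Let $E'$ be a finite separable extension of $E$, and $\SE_{E'}\subset\tB$ the corresponding unramified extension of $\SE$. Then $\SE_{E'}^\dagger=\SE_{E'}\cap\tB^\dagger$ is the bounded subring of a Robba ring $\SR_{E'}$, in a variable $x$ that lifts a uniformizer $\bar x$ of $E'$ (see \cite[\S2]{Ke1}). For $E'=E$ we take $x=u$. Choose $r_{E'}>0$ such that $|x/[\bar x]-1|_\rho<1$ for $0\leq\rho\leq r_{E'}$. For $I\subset(0,r_{E'}]$, let $\RB^I_{E'}$ be the ring of Laurent series in $x$ that converge for $|x|=|\bar x|^\rho$, $\rho\in I$. It is a subring of $\tB^I_{E'}=(\tB^I)^{G_{E'}}$.

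For $\alpha=\sum_{j\geq1}\alpha_jq^{-j}\in\Z[1/p]\cap[0,1)$, with $0\leq\alpha_j<q$, put $x_\alpha=\prod_j\varphi^{-j}(x)^{\alpha_j}$.

\begin{lem}\label{lem:basis}
Let $I\subset(0,r_{E'}]$. Every $y\in\tB^I_{E'}$ is uniquely of the form $\sum a_\alpha x_\alpha$ with $a_\alpha\in\RB^I_{E'}$ tending to $0$. Moreover $|y|_\rho=\max|a_\alpha|_\rho|\bar x|^{\alpha\rho}$ for all $\rho\in I$.
\end{lem}
\begin{proof}
The elements $[\bar x^{i+\alpha}]$, $i\in\Z$, form a basis of $\tB^I_{E'}$ over the constants, orthogonal for each $|\cdot|_\rho$. The linear map $[\bar x^{i+\alpha}]\mapsto x^ix_\alpha$ differs from the identity by an operator of norm $<1$, uniformly for $\rho\in I$. So it is an isometric automorphism.
\end{proof}

For any $I$ and all large $n$, put $\RB^I_{n,E'}=\varphi^{-n}(\RB_{E'}^{I/q^n})$. These rings increase with $n$, and their union is dense in $\tB^I_{E'}$. Hence $\RB^I_\infty=\cup_{n,E'}\RB^I_{n,E'}$ is dense in $\tB^I$. By Lemma \ref{lem:basis}, $\RB^I_{n,E'}$ is a direct summand of $\tB^I_{E'}$. So an element of $\RB^I_{n,E'}$ that is invertible in $\tB^I$ is invertible in $\RB^I_{n,E'}$.

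\subsection{Galois representations and $\varphi$-modules}

Let $\RB\subset\tB$ be the completed maximal unramified extension of $\SE$, and put $\RB^\dagger=\RB\cap\tB^\dagger$. A representation $W$ of $G_{E'}$ is overconvergent if $\RD^\dagger(W)=(\RB^\dagger\otimes_FW)^{G_{E'}}$ has dimension $\dim W$ over $\SE^\dagger_{E'}$. This agrees with the definition in the introduction by \cite[Theorem 8.5.3]{KL}. Since $\RB^\dagger$ is a field, overconvergence passes to tensor products, duals and subquotients. By Hilbert's Theorem 90 it can be tested on an open subgroup.

A {\it frame} of $W$ is a basis $e$ of $\tB^I\otimes_FW$, with $I$ good, that is fixed by an open subgroup of $H$. Its {\it Frobenius matrix} is the invertible matrix $P$ over $\tB^{I^\circ}$ such that $\varphi(e)=eP$.

\begin{prop}\label{prop:criterion}
The following conditions are equivalent.
\begin{enumerate}
\item $W$ is overconvergent.
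\item $W$ has a frame whose Frobenius matrix has entries in $\RB^{I^\circ}_\infty$.
\item $W$ becomes overconvergent when $k$ is replaced by $\bar k$.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (a) implies (b) and (c).

Assume (b). After enlarging $E'$ and applying a power of $\varphi$, we may assume that $e$ is fixed by $G_{E'}$, that $I$ is close to $0$, and that $P$ has entries in $\RB^{I^\circ}_{E'}$. The modules $\RB^{I/q^n}_{E'}\varphi^n(e)$ glue to a $\varphi$-module $M$ over $\SR_{E'}$ with $\widetilde\SR\otimes M=\widetilde\SR\otimes W$. Base change preserves degrees, so $M$ is semistable of slope $0$. By Kedlaya's slope filtration theorem \cite[Theorem 1.7.1]{Ke2}, $M$ comes from an \'etale $\varphi$-module $M^\dagger$ over $\SE^\dagger_{E'}$. The uniqueness of \'etale models \cite[Theorem 8.5.6]{KL} gives $\tB^\dagger\otimes M^\dagger=\tB^\dagger\otimes W$. So $\SE_{E'}\otimes M^\dagger$ is the $\varphi$-module of $W$, and (a) holds.

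Assume (c), and write $\breve\RB^I$ for the analogue of $\RB^I_{E'}$ over $\bar k$. For a good $I$ close to $0$, the overconvergent module over $\bar k$ gives a free $\breve\RB^I$-module with a continuous semilinear action of an open subgroup of $\Gal(\bar k/k)$. On a smaller open subgroup, the cocycle of this action is as close to $1$ as we wish. Unramified extensions contain integers of trace $1$, so Tate's approximation argument \cite[Corollaire 3.2.2]{BC} shows that such a cocycle is a coboundary. We obtain a basis fixed by an open subgroup. Its Frobenius matrix is fixed by this subgroup and has entries in $\breve\RB^{I^\circ}$. This proves (b).
\end{proof}

{\it From now on we assume that $k$ is algebraically closed}, as we may by Proposition \ref{prop:criterion}. We write $\breve F$ for $F_k$, and likewise for other finite extensions of $\Q_p$.

\subsection{The field $F_f$}\label{ss:field}

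By a {\it lift over $F$} we mean a $\varphi$-stable subring $\CO_{\breve F}[[v]]$ of $\RW_F(k[[\bar u]]^\perf)$ with $\bar v=\bar u^{p^a}$ for some $a\in\Z$. We normalize $v$ to have image $0$ in $\RW_F(k)$. The constructions above apply to every lift. Isogenous lifts have the same overconvergent representations, as one sees by applying a power of $\varphi$ to a basis of $\RD^\dagger$.

Let $L\supset F$ be a finite Galois extension of $\Q_p$. Let $\CW$ be the group of automorphisms of $\breve L$ that induce an integral power of Frobenius on $\breve\Q_p$. We call this exponent the degree. The group $\CW$ acts on $\RW_L(C^\flat)=\RW(C^\flat)\otimes_{\RW(k)}\CO_{\breve L}$ and commutes with $G_K$. For $F'\subset L$, let $\CW_{F'}$ be the subgroup fixing $F'$. Then $\CW_L=\varphi_L^\Z$ is central, and the quotient is $\Gal(L/\Q_p)$. Put $\FS_L=\CO_{\breve L}[[u]]$ and $\FS_{L,\infty}=\cup_n\varphi_L^{-n}(\FS_L)$.

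The stabilizer of $\FS_{L,\infty}$ contains $\CW_F$, so it is $\CW_{F'}$ for a subfield $F'$ of $F$. Every element of $\CW$ has a power in $\varphi_L^\Z$. Hence
\begin{equation}\label{eq:stab}
\sigma(u)\in\FS_{L,\infty}\iff\sigma\in\CW_{F'}.
\end{equation}

\begin{prop}\label{prop:field}
\begin{enumerate}
\item There is a lift $\FS'$ over $F'$ such that $\FS\subset\FS'\otimes_{\CO_{\breve F'}}\CO_{\breve F}\subset\varphi^{-n}(\FS)$ for some $n$. The field $F'$ is the field $F_f$ of the introduction.
\item $K_\infty$ is a Frobenius-iterate tower for $\FS'$, over the field $\theta(\FS')[1/p]$.
\item An $F$-representation is overconvergent for $\FS$ if and only if the underlying $F'$-representation is overconvergent for $\FS'$.
\end{enumerate}
\end{prop}
\begin{proof}
The elements of $\CW_{F'}$ of nonnegative degree form finitely many orbits under multiplication by nonnegative powers of $\varphi_L$. So the rings $\sigma(\FS_L)$, for these elements $\sigma$, lie in a single ring $R=\varphi_L^{-n}(\FS_L)$. Let $\mathcal K$ be the field they generate, and put $\FS'_L=\mathcal K\cap R$. This is the integral closure of $\FS_L$ in $\mathcal K$. It equals $\mathcal K\cap\FS_{L,\infty}$, so it is stable under all these $\sigma$.

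The prime $\pi$ is inert in $R/\FS_L$, with purely inseparable residue extension. Hence $[\Frac R:\mathcal K]=p^a$ for some $a$, and the norm $v\in\FS'_L$ of $\varphi_L^{-n}(u)$ is congruent to $\varphi_L^{-n}(u)^{p^a}$ modulo $\pi$. Thus $R$ has rank $p^a$ over $\CO_{\breve L}[[v]]$, and therefore $\FS'_L=\CO_{\breve L}[[v]]$.

Let $\FS'$ be the ring of $\Gal(\breve L/\breve F')$-invariants of $\FS'_L$. By Galois descent, $\FS'\otimes\CO_{\breve L}$ and $\FS'_L$ agree after inverting $p$. Both are saturated in $\RW_L(C^\flat)$, so they are equal. Lifting $\bar v$ to $u'\in\FS'$, we get $\FS'=\CO_{\breve F'}[[u']]$, and this ring is stable under $\varphi_{F'}$. Conversely, if $\FS_{f,\infty}$ is spanned by a Frobenius-stable subring of $\RW_{F''}(k[[\bar u]]^\perf)$, then $\CW_{F''}$ stabilizes $\FS_{L,\infty}$, so that $F''\supset F'$. This proves (a).

The norm of $Q$ from $\FS'\otimes\CO_{\breve F}$ to $\FS'$ is killed by $\theta$, and its constant term is a uniformizer of $\breve F'$. So $\theta(u')$ is a root of an Eisenstein polynomial. The tower generated by the $\theta\varphi_{F'}^{-n}(u')$ has the same tilt as $K_\infty$, which gives (b).

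Finally, let $\RB'^\dagger$ be the field attached to $\FS'$. Then $\RB'^\dagger\otimes_{F'}F$ is a product of fields permuted cyclically by $\varphi_{F'}$. One of them is the field $\RB^\dagger$ of the lift $\FS'\otimes\CO_{\breve F}$, which is isogenous to $\FS$. This gives (c).
\end{proof}

So in proving Theorems \ref{thm:A} and \ref{thm:B} we may assume that $F=F_f$, provided that we allow representations of open subgroups of $G_K$.

\section{The operator $\Phi_\mu$}\label{sec:Phi}

We modify a basis of the cyclotomic $(\varphi,\Gamma)$-module by a Taylor series. For $p$-adic Lie towers, series of this kind appear in the descent arguments of \cite{Be2} and \cite{GP}.

\subsection{The frames $e_\mu$}\label{ss:frames}

\begin{lem}\label{lem:taylor}
Let $\CB$ be the ring of functions on a closed annulus over $\breve F$. Let $T\in\CB$ be such that $\rd T$ vanishes nowhere, and put $\partial=\rd/\rd T$. For every continuous $\breve F$-homomorphism $\xi:\CB\rightarrow\tB^I$ there are homomorphisms $\xi_0:\CB\rightarrow\RB^I_{n,E'}$, for suitable $n$ and $E'$, arbitrarily close to $\xi$ and such that
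$$\xi(a)=\sum_{j\geq0}\xi_0(\partial^ja)\frac{(\xi(T)-\xi_0(T))^j}{j!}\qquad\text{for all }a\in\CB.$$
\end{lem}
\begin{proof}
Define $\xi_0$ by sending the coordinate of the annulus to an element of $\RB^I_\infty$ close to its image under $\xi$. Both sides of the formula are homomorphisms close to $\xi_0$, and they agree on $T$. Since $T$ is \'etale, they are equal.
\end{proof}

Let $V$ be an $F$-representation of an open subgroup $G$ of $G_K$, and let $\chi$ be the cyclotomic character. We use the following results of Cherbonnier--Colmez \cite{CC} and Berger \cite[\S\S4.1, 5.1, 5.3]{Be1}.

For $I$ close to $0$ there is a subring $\CB^I\subset\tB^I$ which is the ring of functions on a closed annulus. It contains $t$, and $\rd t$ vanishes nowhere. There is also a free $\CB^I$-module $\SD^I$ with $\tB^I\otimes_{\CB^I}\SD^I=\tB^I\otimes_FV$. These objects are stable under $G$ and compatible with restriction and with $\varphi$. Elements $g$ close to $1$ act on $\SD^I$ as $\exp(\log\chi(g)\cdot\nabla)$, where $\nabla$ is a differential operator over $t\,\rd/\rd t$ that commutes with $\varphi$. At a zero of $t$ above $\tau$, the operator $\nabla$ induces Sen's operator $\Theta_\tau$ \cite{Se} on the fiber $C\otimes_{\tau,F}V$. We put $\partial=t^{-1}\nabla$, so that $\partial\varphi=q\varphi\partial$.

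Fix a good $I$ close to $0$. Let $R\in\tB^I$ be a divisor of $t$ that vanishes at all zeros of $t$ where the Sen operator is nonzero. For $\mu=R\kappa$ with $\kappa\in\tB^I$ close to $t/R$, put
$$\Phi_\mu(y)=\sum_{j\geq0}\frac{(\mu-t)^j}{j!}\,\partial^jy\qquad(y\in\SD^I\text{ or }y\in\CB^I).$$

\begin{prop}\label{prop:Phi}
Let $e$ be a basis of $\SD^I$. If $\kappa$ is close enough to $t/R$, then the following hold.
\begin{enumerate}
\item The series converges in $\tB^I\otimes V$, and $e_\mu=\Phi_\mu(e)$ is a basis. We have $\Phi_\mu(ay)=\Phi_\mu(a)\Phi_\mu(y)$ for $a\in\CB^I$, and $\Phi_\mu(t)=\mu$.
\item If $\mu$ is fixed by an open subgroup of $H$, then $e_\mu$ is a frame.
\item Put $\mu'=\varphi(\mu)/q$. Over $I^\circ$ we have $\varphi\circ\Phi_\mu=\Phi_{\mu'}\circ\varphi$ and
\begin{equation}\label{eq:change}
\Phi_{\mu'}(y)=\sum_{j\geq0}\frac{(\mu'-\mu)^j}{j!}\,\Phi_\mu(\partial^jy).
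\end{equation}
\item The entries of the matrix of $\varphi$ in the basis $e_\mu$ are convergent power series in $\mu'-\mu$ and $\mu-\mu_0$, where $\mu_0$ and the coefficients lie in one ring $\RB^{I^\circ}_{n,E'}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $t_0\in\CB^I$ be a divisor of $t$ that vanishes exactly where $\nabla$ has nonzero residue. Then $t_0\partial$ preserves $\SD^I$, and $t_0$ divides $R$ in $\tB^I$. The relation
$$t_0^{j+1}\partial^{j+1}=(t_0\partial-j\,\partial(t_0))\,t_0^j\partial^j$$
shows that $t_0^j\partial^j$ preserves $\SD^I$, with norm growing at most exponentially in $j$. Since $(\mu-t)/t_0$ is small, $\Phi_\mu$ converges and is close to the inclusion. With Leibniz's rule this proves (a).

Over $I^\circ$ the operator $\partial$ is bounded, so $\Phi_\nu$ is defined for every $\nu$ close to $t$. Formula (\ref{eq:change}) holds for any two such elements, by the binomial theorem. The first formula of (c) follows from $\varphi(t)=qt$ and $\partial\varphi=q\varphi\partial$.

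For $g$ close to $1$ we have $g(y)=\Phi_{\chi(g)t}(y)$, because $t^j\partial^j/j!=\binom{\nabla}{j}$. Then (\ref{eq:change}) gives $g(\Phi_\mu(y))=\Phi_{g(\mu)}(y)$ over $I^\circ$. Restriction to $I^\circ$ is injective, so (b) follows.

Write $\partial^j\varphi(e)=eP_j$. By (c), the matrix of $\varphi$ is $\sum_j(\mu'-\mu)^j\Phi_\mu(P_j)/j!$. Applying Lemma \ref{lem:taylor} to $\xi=\Phi_\mu$ and $T=t$ gives (d).
\end{proof}

\subsection{Overconvergence of $F_f$-analytic representations}

\begin{thm}[= Theorem \ref{thm:A}]\label{thm:pos}
Every $F_f$-analytic representation $V$ of an open subgroup of $G_K$ is overconvergent.
\end{thm}
\begin{proof}
We may assume that $F=F_f$. Exactly one element $\varphi^m(Q)$ has a zero in $\tB^I$, and we can take it for $R$. By density we can take $\kappa\in\RB^I_\infty$. Then $\mu$ and $\mu'$ lie in one of the complete rings $\RB^{I^\circ}_{n,E'}$. By Proposition \ref{prop:Phi}, the frame $e_\mu$ satisfies condition (b) of Proposition \ref{prop:criterion}.
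\end{proof}

\section{The derivation $\fd$}\label{sec:d}

In this section we fix a finite family of lifts $\CO_{\breve F}[[v]]$, with $\varphi(v)=g_v(v)$. We assume that
$$\epsilon=|g_v'(v)|_0=|\pi|^s$$
does not depend on $v$. Note that $0<\epsilon<1$. Choose $r_0\leq r_E$ so small that the reduction $\bar\gamma$ of each $\pi^{-s}g_v'(v)$ satisfies $|\bar\gamma|^{r_0}>|\pi|$. All intervals are taken in $(0,r_0]$. The rings $\RB^I_{n,E'}$ and $\FS_\infty=\FS_{f,\infty}$ always refer to $\FS$.

\subsection{Preliminary lemmas}

The ring $\RW_F(k[[\bar u]]^\perf)$ is the $\pi$-adically completed direct sum of the $\FS u_\alpha$. For $v$ in the family write $\varphi^n(v)=a_n+w_n$, where $a_n\in\FS$ is the component of index $\alpha=0$.

\begin{lem}\label{lem:approx}
There is an integer $n_1$ with the following properties. For $n\geq n_1$ put $\gamma_n=(g_v^{\varphi^n})'(a_n)$, $\Pi_n=\gamma_{n_1}\cdots\gamma_{n-1}$ and $b_n=w_n/\Pi_n$.
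\begin{enumerate}
\item We have $|w_n|_0=\epsilon^{n-n_1}|w_{n_1}|_0$ and $|w_{n+1}-\gamma_nw_n|_0\leq|w_n|_0^2$.
\item For $0\leq\rho\leq r_0/q^n$, the elements $\gamma_n$ and $\Pi_n$ are units at radius $\rho$. The numbers $|\gamma_n|_\rho$ and $\epsilon^{-n}|\Pi_n|_\rho$ are bounded above and below by positive constants.
\item There is a constant $c$ such that $|b_n-b_{n'}|_\rho\leq c\,\epsilon^{n'}$ for $n\geq n'\geq n_1$ and $0\leq\rho\leq r_0/q^n$.
\item The $b_n$ converge $\pi$-adically to an element $b$, and $b=0$ if and only if $v\in\FS_\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
The number $|w_n|_0$ is the $\pi$-adic distance from $v$ to $\varphi^{-n}(\FS)$, so it tends to $0$. Choose $n_1$ with $|w_{n_1}|_0<\epsilon$. For $n\geq n_1$, Taylor's formula for $\varphi^{n+1}(v)=g_v^{\varphi^n}(a_n+w_n)$ gives the inequality in (a). The element $\pi^{-s}\gamma_n$ lies in $\FS$ and has reduction $\bar\gamma^{q^n}$. So $|\gamma_n|_0=\epsilon$, and the equality in (a) follows by induction.

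For $\rho\leq r_0/q^n$ the Teichm\"uller term of $\pi^{-s}\gamma_n$ dominates. Hence $\gamma_n$ is a unit of norm $\epsilon|\bar\gamma|^{q^n\rho}$, which gives (b).

We have $b_{n+1}-b_n=(w_{n+1}-\gamma_nw_n)/\Pi_{n+1}$. The numerator lies in $\tA^+$, where $|\cdot|_\rho\leq|\cdot|_0$. This gives (c). Finally $|b_n|_0=|w_{n_1}|_0$ for all $n$, which gives (d).
\end{proof}

Choose $v_1,\dots,v_m$ in the family such that their limits $b^{(1)},\dots,b^{(m)}$ form a basis of the $\SE$-span of all the limits $b$. These limits have no component of index $0$. So $1,b^{(1)},\dots,b^{(m)}$ are linearly independent over $\SE$. They remain so over each $\SE_{E'}$, because $\tB^{G_{E'}}=\tB^H\otimes_\SE\SE_{E'}$.

Fix $E'$ and omit it from the notation. Put
$$J^I_n=\RB^I_n+\RB^I_nv_1+\cdots+\RB^I_nv_m.$$
For $y\in\tB^I_{E'}$ and $\rho\in I$, let $\Delta_{n,\rho}(y)$ be the distance from $y$ to $J^I_n$ for $|\cdot|_\rho$. Put $\Delta_n(y)=\sup_{\rho\in I}\Delta_{n,\rho}(y)$.

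\begin{lem}\label{lem:J}
For large $n$ the following hold.
\begin{enumerate}
\item There is a constant $c>0$ such that $|a_0+\sum_{i\geq1}a_iv_i|_\rho\geq c\,\epsilon^n\max_{i\geq1}|a_i|_\rho$ for all $a_i\in\RB^I_n$ and $\rho\in I$.
\item There is a $\RB^I_n$-linear projection $y\mapsto y_n$ of $\tB^I_{E'}$ onto $J^I_n$, compatible with restriction of $I$, such that $\Delta_{n,\rho}(y)=|y-y_n|_\rho$. In particular $\log\Delta_{n,\rho}(y)$ is convex in $\rho$.
\item Every $v$ in the family satisfies $\Delta_n(v)=o(\epsilon^n)$.
\end{enumerate}
\end{lem}
\begin{proof}
Intersect the $\SE_{E'}$-span of $1,b^{(1)},\dots,b^{(m)}$ with $\tA$ and reduce modulo $\pi$. We get an $E'$-subspace of dimension $m+1$ in the completed perfection of $E'$. It has an orthogonal basis $1,\bar c_1,\dots,\bar c_m$, where $\bar c_i$ has leading term $\bar x^{\alpha_i}$ and the $\alpha_i\in(0,1)$ are distinct. Lift $\bar c_i$ to $M_{i0}+\sum_jM_{ij}b^{(j)}$. By density we may take the $M_{ij}$ in $\SE^\dagger_{E'}$. The matrix $(M_{ij})_{i,j\geq1}$ is invertible. Put
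$$c_{i,n}=M_{i0}+\sum_jM_{ij}b^{(j)}_n.$$
For large $n$, the elements $1,c_{1,n},\dots,c_{m,n}$ span $\varphi^n(J^I_n)$ over $\RB^{I/q^n}_{E'}$.

By Lemma \ref{lem:approx} (c), we can fix $n'$ such that $|c_{i,n}-c_{i,n'}|_\rho\leq|\pi|$ for all $n\geq n'$ and $0\leq\rho\leq r_0/q^n$. The fixed element $c_{i,n'}$ of $\tB^\dagger$ has reduction $\bar c_i$. So $|c_{i,n'}-x_{\alpha_i}|_\rho<|x_{\alpha_i}|_\rho$ for all small $\rho>0$. Therefore, for large $n$,
$$|c_{i,n}-x_{\alpha_i}|_\rho<|x_{\alpha_i}|_\rho\qquad(0<\rho\leq r_0/q^n).$$
Thus we may replace $x_{\alpha_i}$ by $c_{i,n}$ in the orthogonal basis of Lemma \ref{lem:basis}. Projecting along the remaining basis vectors gives (b). Orthogonality, the boundedness of the $M_{ij}$ and Lemma \ref{lem:approx} (b) give (a).

For (c), let $\delta>0$. Choose $M_j\in\SE^\dagger$ with $|b-\sum M_jb^{(j)}|_0<\delta$, and put $z_n=b_n-\sum M_jb^{(j)}_n$. Fix $n'$ such that $|z_{n'}|_0<\delta$ and $|z_n-z_{n'}|_\rho<\delta$ for $n\geq n'$ and $\rho\leq r_0/q^n$. Since $|z_{n'}|_\rho<\delta$ for small $\rho$, we get $|z_n|_{I/q^n}\leq\delta$ for large $n$. Hence $\Delta_n(v)\leq\delta\,|\Pi_n|_{I/q^n}$, and (c) follows.
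\end{proof}

\subsection{Differentiable elements}

Put $v_{i,n}=\varphi^{-n}(w^{(i)}_n)\in v_i+\RB^I_n$. By Lemma \ref{lem:approx} we have, for the norm $|\cdot|_I$,
\begin{equation}\label{eq:vin}
v_{i,n}=O(\epsilon^n),\qquad\varphi(v_{i,n+1})=\varphi^{-n}(\gamma^{(i)}_n)\,v_{i,n}+O(\epsilon^{2n}).
\end{equation}
Here $\varphi^{-n}(\gamma_n^{(i)})$ is a unit of $\RB^I_n$, and it tends to the unit $g'_{v_i}(v_i)$.

For $y\in\tB^I_{E'}$ write $y_n=y_{0,n}+\sum_iy_{i,n}v_{i,n}$ with $y_{i,n}\in\RB^I_n$. The distance from $y$ to $\RB^I_n$ tends to $0$, so Lemma \ref{lem:J} (a) gives
\begin{equation}\label{eq:coeff}
y_{0,n}\rightarrow y,\qquad y_{i,n}=o(\epsilon^{-n})\quad(i\geq1).
\end{equation}

\begin{defn}
An element $y\in\tB^I$ is {\it differentiable} if it lies in some $\tB^I_{E'}$ and $\Delta_n(y)=o(\epsilon^n)$. We write $\SC^I$ for the set of differentiable elements.
\end{defn}

Let $y$ be differentiable. Lemma \ref{lem:J} (a), applied to $y_{n+1}-y_n\in J^I_{n+1}$, shows that $y_{i,n}$ converges to an element $\partial_iy$ of $\tB^I_{E'}$. By the same lemma, any elements of $J^I_n$ within $o(\epsilon^n)$ of $y$ give the same limits. So $\partial_iy$ does not depend on $E'$.

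Let $\Omega^I$ be the free $\tB^I$-module on symbols $\fd v_1,\dots,\fd v_m$, and put
$$\fd y=\sum_i\partial_iy\cdot\fd v_i,\qquad\varphi(\fd v_i)=g'_{v_i}(v_i)\,\fd v_i.$$
The modules $\Omega^I$ define an $H$-equivariant vector bundle $\Omega$ on $X_F$. It is a direct sum of line bundles of degree $-s$.

We write $A_{n,\rho}\approx A'_{n,\rho}$ if $\max(A_{n,\rho},\lambda_n)=\max(A'_{n,\rho},\lambda_n)$ for some sequence $\lambda_n=o(\epsilon^n)$ that does not depend on $\rho$.

\begin{lem}\label{lem:calculus}
\begin{enumerate}
\item $\SC^I$ is a ring containing $\RB^I_\infty$ and all the $v$, and $\fd$ is a derivation that kills $\RB^I_\infty$. We have $\fd y=0$ if and only if $\dist(y,\RB^I_n)=o(\epsilon^n)$. In particular, $\fd v=0$ if and only if $v\in\FS_\infty$.
\item $\SC^I$ is stable under convergent power series with coefficients in one ring $\RB^I_{n,E'}$, and the chain rule holds. The inverse of a differentiable unit of $\tB^I$ is differentiable.
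\item In the situation of Lemma \ref{lem:taylor}, suppose that $\xi(T)\in\SC^I$. Then $\xi(\CB)\subset\SC^I$ and $\fd\xi(a)=\xi(\partial a)\,\fd\xi(T)$.
\item For every $y\in\tB^I_{E'}$ we have $\Delta_{n,\rho/q}(\varphi y)\approx\Delta_{n+1,\rho}(y)$. If $y$ is differentiable, so is $\varphi(y)$, and $\fd\varphi(y)=\varphi(\fd y)$.
\item Let $P$ be a square matrix over $\SC^I$ with $|P-1|_I<1$. For every vector $y$ over $\tB^I_{E'}$ we have $\Delta_{n,\rho}(Py)\approx\Delta_{n,\rho}(y)$, provided that $E'$ is large enough for $P$.
\end{enumerate}
\end{lem}
\begin{proof}
A differentiable element has the form $y=y_{0,n}+\sum y_{i,n}v_{i,n}+o(\epsilon^n)$ with bounded coefficients, and $v_{i,n}v_{j,n}=O(\epsilon^{2n})$. This gives the product rule and the criterion for $\fd y=0$. For $E'=E$, the distance from $v$ to $\RB^I_n$ is $|\Pi_nb_n|_{I/q^n}$, and $|b_n|_{I/q^n}\rightarrow|b|_0$ by Lemma \ref{lem:approx} (c). So $\fd v=0$ if and only if $b=0$. This proves (a).

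For a power series $h$ we have $h(y)=h(y_{0,n})+h'(y_{0,n})(y-y_{0,n})+O(\epsilon^{2n})$, and similarly in several variables. A unit can be multiplied by an element of $\RB^I_\infty$ so as to be close to $1$, and then inverted by a geometric series. This proves (b). Assertion (c) follows from (b) and Lemma \ref{lem:taylor}.

By (\ref{eq:vin}) and (\ref{eq:coeff}), $\varphi(y_{n+1})$ is within $o(\epsilon^{-n})\,O(\epsilon^{2n})=o(\epsilon^n)$ of $J_n^{I/q}$. In the same way $(\varphi y)_n$ is within $o(\epsilon^n)$ of $\varphi(J^I_{n+1})$. This proves the first assertion of (d). The second follows by taking limits of the coefficients.

Write $P=P_{0,n}+\sum P_{i,n}v_{i,n}+o(\epsilon^n)$ with bounded $P_{i,n}$. By (\ref{eq:coeff}), $Py_n$ is within $o(\epsilon^n)$ of a vector over $J^I_n$. Since $P$ is an isometry, $\Delta_{n,\rho}(Py)\leq\max(\Delta_{n,\rho}(y),o(\epsilon^n))$. The same holds for $P^{-1}$, which gives (e).
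\end{proof}

\subsection{Solutions of Frobenius equations}

We call a frame {\it differentiable} if its Frobenius matrix has entries in $\SC^{I^\circ}$.

\begin{prop}\label{prop:regular}
Let $W$ be a representation of an open subgroup of $H$, and let $e$ be a differentiable frame of $W$ over $I$.
\begin{enumerate}
\item Every vector of $W$ fixed by an open subgroup has differentiable coordinates in $e$.
\item Every differentiable frame of $W$ over $I$ spans the same $\SC^I$-module as $e$.
\end{enumerate}
\end{prop}
\begin{proof}
Multiplying $e$ by a matrix over the dense ring $\RB^I_\infty$, we may assume that $e$ is close to a basis of $W$. Then its Frobenius matrix $P$ satisfies $|P-1|_{I^\circ}<1$. The coordinates $y$ of a fixed vector lie in some $\tB^I_{E'}$, and $y=P\varphi(y)$ over $I^\circ$. By Lemma \ref{lem:calculus} (d) and (e), there is a decreasing sequence of positive numbers $\lambda_n=o(\epsilon^n)$ such that
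\begin{equation}\label{eq:glue}
\max(\Delta_{n,\rho}(y),\lambda_n)=\max(\Delta_{n+1,q\rho}(y),\lambda_n)\qquad(\rho\in I^\circ).
\end{equation}

Write $I=[r',r]$ and fix a large $N$. Define a function $h$ on $(0,r/q^N]$ by
$$h(\rho/q^n)=\log\max(\Delta_{n,\rho}(y),\lambda_N)\qquad(\rho\in I,\ n\geq N).$$
It is well defined by (\ref{eq:glue}). It is convex on each $I/q^n$ by Lemma \ref{lem:J} (b). Consecutive intervals overlap in a set with nonempty interior, so $h$ is convex. Since $\Delta_n(y)\rightarrow0$, we have $h=\log\lambda_N$ near $0$. Convexity gives $h(\rho/q)\leq\frac1qh(\rho)+(1-\frac1q)\log\lambda_N$, and hence
$$\Delta_{N+1}(y)\leq\max(\Delta_N(y),\lambda_N)^{1/q}\,\lambda_N^{1-1/q}.$$
So the numbers $d_N=\epsilon^{-N}\Delta_N(y)$ satisfy $d_{N+1}\leq o(1)\cdot\max(d_N,1)^{1/q}$. They are therefore bounded, and then they tend to $0$. This proves (a).

For (b), let $e'$ be a second differentiable frame. Apply (a) to the identity element of $W\otimes W^\vee$ and to the frame $e\otimes e'^\vee$.
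\end{proof}

\subsection{Representations that are overconvergent for two lifts}\label{ss:two}

Let $W$ be overconvergent for $\FS$. For $I$ good and close to $0$, a basis $e^\dagger$ of $\RD^\dagger(W)$ is a frame whose Frobenius matrix is killed by $\fd$. So the connection
$$\nabla^\dagger:\SC^Ie^\dagger\rightarrow W\otimes_F\Omega^I,\qquad\nabla^\dagger(e^\dagger y)=e^\dagger\,\fd y,$$
commutes with $\varphi$ over $I^\circ$.

\begin{thm}[= Theorem \ref{thm:D}]\label{thm:two}
If a representation $W$ of $H$ is overconvergent for two lifts that are not isogenous, then $H$ acts on $W$ through a finite quotient.
\end{thm}
\begin{proof}
By symmetry we may assume that the lifts are $\FS$ and $\CO_{\breve F}[[v]]$, with $v\notin\FS_\infty$. Take the family consisting of $v$ alone. Then $\fd v$ is a basis of $\Omega$. Write $\SE_v$ and $\SE_v^\dagger$ for the fields attached to $v$.

Let $e$ be a basis of an \'etale lattice in the overconvergent $\varphi$-module of $W$ over $\SE^\dagger_v$, with Frobenius matrix $P=P(v)$. It is a differentiable frame by Lemma \ref{lem:calculus} (c). By Proposition \ref{prop:regular} we can apply $\nabla^\dagger$ to it. Write $\nabla^\dagger e=eS\,\fd v$. Commutation with $\varphi$ reads
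\begin{equation}\label{eq:conn}
S=g_v'(v)\,P\varphi(S)P^{-1}-\frac{\rd P}{\rd v}P^{-1}.
\end{equation}
This equation extends $S$ successively to the intervals $I/q^n$, and so to a matrix over $\widetilde\SR$. As $\rho\rightarrow0$, the product $|g'_v(v)|_\rho|P|_\rho|P^{-1}|_\rho$ tends to $\epsilon<1$. Hence $|S|_{\rho/q}\leq\max(|S|_\rho,c)$ for small $\rho$ and a constant $c$. So $S$ has entries in $\tB^\dagger$.

The right side of (\ref{eq:conn}) is a $\pi$-adic contraction in $S$, and it preserves matrices over $\SE_v$. So $S$ has entries in $\SE_v\cap\tB^\dagger=\SE^\dagger_v$. Thus $W$ comes from a unit-root $(\varphi,\nabla)$-module over $\SE_v^\dagger$. By Tsuzuki's theorem \cite[Theorem 4.2.6]{Ts}, the representation attached to such a module has finite image on inertia.
\end{proof}

\section{The bundle $\Omega$ and the section $\vartheta$}\label{sec:Omega}

In this section we assume that $F=F_f\neq\Q_p$. Let $L$ and $\CW$ be as in Section \ref{ss:field}. We apply Sections \ref{sec:Phi} and \ref{sec:d} with $L$ and $\FS_L$ in place of $F$ and $\FS$. The letter $G$ denotes an open subgroup of $G_K$ that fixes $\breve L$. We shrink it whenever necessary.

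\subsection{The section $\vartheta$}

Let $\Sigma$ be a set of representatives of $\CW/\CW_F$ that contains $1$. We take the family of the elements $\sigma(u)$, $\sigma\in\Sigma$. They have the same $\epsilon$. By (\ref{eq:stab}) and Lemma \ref{lem:calculus} (a), $\fd\sigma(u)=0$ if and only if $\sigma=1$.

From now on $s$ denotes the $\pi$-adic valuation of $f'\in\FS$, where $\pi$ is the uniformizer of $F$. The $\varphi$-module of differentials $\SR\,\rd u$ defines a line bundle $\Omega_F$ of degree $-s$ on $X_F$. Let $\Omega_\sigma$ be the conjugate under $\sigma$ of its pullback to $X_L$. Sending $\rd\sigma(u)$ to $\fd\sigma(u)$ gives an $H$-equivariant surjection
\begin{equation}\label{eq:sum}
\bigoplus_{\sigma\in\Sigma,\ \sigma\neq1}\Omega_\sigma\longrightarrow\Omega
\end{equation}
of semistable bundles of slope $-s[L:F]$. It is nonzero on each summand, and hence split injective on each summand.

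Let $\nu:X_L\rightarrow X$ be the projection, and put $Z=\nu^{-1}(\infty)=\Hom(L,C)$. Then $Z$ is the disjoint union of the sets $Z_\sigma=\{\tau:\tau\sigma|_F=\id\}$. The points of $Z_\sigma$ are cut out by the elements $\sigma\varphi_F^j(Q)$. For large $j$, the logarithmic differentials of these elements define a nonzero polar part $\fq_\tau$ of $\Omega_\sigma$ at each $\tau\in Z_\sigma$. We also write $\fq_\tau$ for its image in $\Omega(Z)/\Omega$. This image is zero exactly when $\tau\in Z_1$.

\begin{prop}\label{prop:theta}
Let $V$ be an $L$-representation of $G$.
\begin{enumerate}
\item If $w\in V$ is fixed by an open subgroup of $H$, then $V\otimes_L\Omega(Z)$ has a global section with polar parts $\Theta_\tau(w)\otimes\fq_\tau$, $\tau\in Z$.
\item If $V$ is overconvergent, then $\End(V)\otimes_L\Omega(Z)$ has a unique global section $\vartheta$ with polar parts $\Theta_\tau\otimes\fq_\tau$. It is fixed by $G\cap H$, and it is zero if and only if $V$ is $F$-analytic.
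\end{enumerate}
\end{prop}
\begin{proof}
In Section \ref{ss:frames}, let $R$ be the product of those $\sigma\varphi_F^j(Q)$ that have a zero in $\tB^I$. Then $t/R$ is a unit. Take $\kappa\in\RB^I_\infty$ close to it. The element $\mu=R\kappa$ is differentiable, and $\fd\mu/\mu=\fd R/R$ has polar parts $\fq_\tau$. By Proposition \ref{prop:Phi} and Lemma \ref{lem:calculus}, $e_\mu$ is a differentiable frame.

Write $\nabla e=eS$, and define a connection on $\SC^Ie_\mu$ by
$$\nabla^\mu(e_\mu y)=e_\mu\Big(\fd y+\Phi_\mu(S)\,y\,\frac{\fd\mu}{\mu}\Big).$$
On the fiber at $\tau$, the map $\Phi_\mu$ is the series $\sum_j(\mu/t-1)^j\binom{\Theta_\tau}{j}$, which commutes with $\Theta_\tau$. So the polar part of $\nabla^\mu$ at $\tau$ is $\Theta_\tau\otimes\fq_\tau$.

We check that $\nabla^\mu$ commutes with $\varphi$. Where $t$ is invertible, Lemma \ref{lem:calculus} (c) gives $\nabla^\mu\Phi_\mu(y)=\Phi_\mu(\partial y)\,\fd\mu$. Differentiating (\ref{eq:change}) by the chain rule gives $\nabla^\mu\Phi_{\mu'}(y)=\Phi_{\mu'}(\partial y)\,\fd\mu'$. By Proposition \ref{prop:Phi} (c) we therefore have, over $I^\circ$,
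$$\nabla^\mu\varphi\,\Phi_\mu(y)=\Phi_{\mu'}(\partial\varphi y)\,\fd\mu'=\varphi\big(\Phi_\mu(\partial y)\,\fd\mu\big)=\varphi\,\nabla^\mu\Phi_\mu(y).$$

In case (a), $w$ lies in $\SC^Ie_\mu$ by Proposition \ref{prop:regular}, and $\nabla^\mu w$ is the required section. In case (b), the same proposition shows that $\nabla^\mu$ and $\nabla^\dagger$ are defined on the same module. Their difference $\vartheta=\nabla^\mu-\nabla^\dagger$ is linear, commutes with $\varphi$, and has the stated polar parts. It is determined by them, since $\Omega$ has no nonzero section. The remaining assertions follow.
\end{proof}

\subsection{Decomposition of $\Omega$}

We show that (\ref{eq:sum}) is an isomorphism as soon as some $\vartheta$ is nonzero. We identify $\CO_X(\infty)/\CO_X$ with $C(-1)$.

\begin{lem}\label{lem:modif}
Let $\CF$ be a bundle on $X$ with negative slopes, and let $\fp$ be a nonzero element of its fiber at $\infty$. Let $U$ be the space of sections of $\CF(\infty)$ whose polar part lies in $\fp\otimes C(-1)$.
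\begin{enumerate}
\item $U$ is finite dimensional over $\Q_p$, and the polar part embeds it in $C(-1)$.
\item If $U\neq0$, then $\CF\cap(U\otimes\CO)$ is a subbundle of $\CF$ of degree $-1$ whose fiber at $\infty$ contains $\fp$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\CF'\supset\CF$ be the sheaf of local sections with such polar parts. Then $\CF'/\CF$ has length $1$. Nonzero subsheaves of $\CF$ have degree $\leq-1$, so the slopes of $\CF'$ are $\leq0$. Its part of slope $0$ is $U\otimes\CO$. Together with $H^0(X,\CF)=0$ this gives (a). If $U\neq0$, then $U\otimes\CO$ maps onto $\CF'/\CF$. The kernel has degree $-1$, and the quotient of $\CF$ by it is the bundle $\CF'/(U\otimes\CO)$. Multiplying a nonzero element of $U$ by a local parameter at $\infty$ shows that the fiber of the kernel contains $\fp$.
\end{proof}

\begin{prop}\label{prop:decomp}
If some overconvergent $L$-representation $V$ of $G$ is not $F$-analytic, then (\ref{eq:sum}) is an isomorphism.
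\end{prop}
\begin{proof}
Write $\Omega_F=\CO(-s)\otimes\eta$. Here $\eta:H\rightarrow F^\times$ is the overconvergent character whose $\varphi$-module has Frobenius matrix $\pi^{-s}f'(u)$. Then $\Omega_\sigma\cong\CO(-s[L:F])\otimes\sigma\eta$, and $\sigma\eta$ is overconvergent for $\sigma(\FS_L)$.

Suppose that $\eta$ has infinite image. By Theorem \ref{thm:two}, the characters $\sigma\eta$ are then pairwise distinct. So the images of the $\Omega_\sigma$ are independent, and we are done. We now assume that $\eta$ has finite image.

\smallskip
{\it Step 1: an isocrystal.} The section $\vartheta$ is nonzero and has no pole on $Z_1$. Comparing degrees gives $s[L:F]\leq\#(Z\setminus Z_1)$, so $s<[F:\Q_p]=v_\pi(q)$.

Since $\eta$ has finite image, there is a nonzero $\omega\in\SE^\dagger_{E'}\rd u$, for some $E'$, with $\varphi_F(\omega)=\pi^s\omega$. Frobenius raises the valuation of a residue by $v_\pi(q)$, so $\omega$ has residue $0$. Thus $\omega=\rd\ell$ with $\ell\in\SR_{E'}$. After adding a constant we have $\varphi_F(\ell)=\pi^s\ell$. This equation extends $\ell$ to all radii.

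Let $\mathbb B$ be the inverse limit of the rings $\tB^I$ for the field $\Q_p$, so that $\ell\in\mathbb B\otimes_{\breve\Q_p}\breve L$. The space $N_L=\sum_{\sigma\in\Sigma}\breve L\,\sigma(\ell)$ is stable under $\CW$. So $N_L=N\otimes\breve L$ for an isoclinic isocrystal $N\subset\mathbb B$. No proper subisocrystal $N_0$ satisfies $\ell\in N_0\otimes\breve L$. Let $\CV(N)$ be the bundle on $X$ given by the $\varphi$-module $\mathbb B\otimes N$. By Lemma \ref{lem:calculus} (c), the elements of $N_L$ are differentiable, and $\fd$ induces a surjection $\nu^*\CV(N)\rightarrow\Omega$ of semistable bundles of the same slope.

We claim that the kernel of $\fd$ on $N_L$ is $\breve L\ell$. This kernel is spanned by elements $y$ that have the same $\varphi_L$-eigenvalue as $\ell$. The eigenvalue has absolute value $\epsilon$. For such a $y$, with $q_L=\#k_L$, Lemma \ref{lem:calculus} (a) gives
$$\dist_{\rho/q_L^n}(y,\RB_{E'}^{I/q_L^n})=\epsilon^{-n}\dist_\rho(y,\RB^I_{n,E'})\rightarrow0.$$
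Let $y'$ be $y$ minus its component of index $0$ in Lemma \ref{lem:basis}. Then $|y'|_\rho\rightarrow0$ as $\rho\rightarrow0$, and convexity forces $y'=0$. So $y$ lies in the Robba ring of $E'$ over $\breve L$. The function $\rd y/\rd\ell$ is fixed by $\varphi_L$, so it lies in $L$. Comparing eigenvalues gives $y\in L\ell$, which proves the claim.

Thus $\Omega$ is the bundle attached to $N_L/\breve L\ell$. We give it the resulting action of $G$. The adjoint map $\CV(N)\rightarrow\nu_*\Omega$ is $G$-equivariant. Its kernel comes from a subisocrystal $N_0$ with $N_0\otimes\breve L\subset\breve L\ell$. If $N_0\neq0$, then $N_0=N$ and $\Omega=0$, which is false. So $\CV(N)$ is a direct summand of $\nu_*\Omega$.

The value $\theta(\ell)=\pi^{sn}\theta\varphi_F^{-n}(\ell)$ is algebraic over $K$, and we assume that $G$ fixes it. Let $z\in C(1)$ be the class of $\ell-\theta(\ell)$ in $\Fil^1\RB_{\mathrm{dR}}/\Fil^2\RB_{\mathrm{dR}}$. At the zero of $\varphi_F^n(Q)$, for large $n$, the function $\ell$ is a local coordinate. So $z\neq0$, and the polar part of $\rd\varphi_F^n(Q)/\varphi_F^n(Q)$ on $X_F$ is $\rd\ell\otimes z^{-1}$. Conjugating by $\CW$, we see that $(\fq_\tau)_\tau$, as a polar part of $\nu_*\Omega$, is the image of
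$$\ell\otimes z^{-1}\in(N\otimes C)\otimes_CC(-1).$$
Note that $z$ is fixed by an open subgroup of $H$.

\smallskip
{\it Step 2: the orbit of $z^{-1}$.} Apply Lemma \ref{lem:modif} to $\CF=\nu_*(\End(V)\otimes\Omega)$, taking for $\fp$ the product of $(\Theta_\tau)_\tau$ with the image of $\ell$. This vector is nonzero and fixed by $G$. We obtain a finite dimensional $\Q_p$-representation $U\subset C(-1)$ of $G$. It contains $z^{-1}$, which corresponds to $\vartheta$.

\smallskip
{\it Step 3: the orbit of $z$.} The map $C\otimes U\rightarrow C(-1)$ sends $\Theta(z^{-1})$ to $-z^{-1}$, so $\Theta(z^{-1})\neq0$. Apply Proposition \ref{prop:theta} (a) to the vector $z^{-1}$ of $L\otimes U$. Then apply a suitable linear form on $U$ and a projection $\nu_*\Omega\rightarrow\CV(N)$. The result is a section of $\CV(N)(\infty)$ whose polar part is a nonzero element of $\ell\otimes C(-1)$. By Lemma \ref{lem:modif} (b), $\CV(N)$ has a $G$-stable subbundle of degree $-1$ whose fiber at $\infty$ contains $\ell$.

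This subbundle spans a subspace of $\Frac(\RB_{\mathrm{cris}})\otimes N$ that is stable under $G$ and $\varphi$. Its reduced echelon basis is fixed by $G$, so the subspace is defined over $\Frac(\RB_{\mathrm{cris}})^G=\breve\Q_p$. Hence the subbundle is $\CV(N_0)$ for a subisocrystal $N_0$ with $\ell\in N_0\otimes\breve L$. So $N_0=N$. Therefore $\CV(N)$ has degree $-1$, and $N$ is simple.

Filter $N_L$ by $\Fil^0=N_L$, $\Fil^1=\breve L\ell$ and $\Fil^2=0$. This filtered isocrystal is weakly admissible. By the theorem of Colmez and Fontaine \cite{CF},
$$Y=\{y\in\Hom_\varphi(N,\mathbb B):\theta(y(\ell))=0\}$$
is a crystalline representation of $G$ of dimension $\dim N$, with contravariant filtered module $N$. It is irreducible because $N$ is simple. Let $\zeta:Y\rightarrow C(1)$ send $y$ to the class of $y(\ell)$. If $\iota:N\rightarrow\mathbb B$ is the inclusion and $g\in G$, then $g\iota-\iota\in Y$ and
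$$\zeta(g\iota-\iota)=gz-z.$$
Since $C(1)^G=0$, the map $\zeta$ is nonzero, and hence injective. So $z$ lies in the finite dimensional representation $U'=\Q_pz+\zeta(Y)$.

\smallskip
{\it Step 4: conclusion.} Shrink $G$ so that the Zariski closure $\mathbf G$ of its image in $\mathrm{GL}(U\oplus U')$ is connected. The function $g\mapsto gz/z$ and its inverse are $C$-linear combinations of matrix coefficients. So it extends to a unit of $C[\mathbf G]$ with value $1$ at the identity. By Rosenlicht's theorem \cite[Theorem 3]{Ro}, such a unit is a character. Characters of $\mathbf G$ are defined over $\bar\Q_p$, so the values $gz/z$ generate a finite extension $M$ of $\Q_p$. The function $gz/z$ is both a cocycle and a homomorphism, so $G$ fixes $M$.

The orbit of a nonzero element $gz-z$ spans $Mz$. By irreducibility, $\zeta(Y)=Mz$. Thus $M$ acts on the representation $Y$, and $[M:\Q_p]=\dim Y$. By functoriality, $M$ acts on the isocrystal $N$ and preserves the line $\breve L\ell$. This action commutes with $\CW$, so it preserves all the lines $\breve L\sigma(\ell)$. These lines are pairwise distinct, because $\fd\sigma(\ell)\neq0$ for $\sigma\notin\CW_F$. Now $N$ is free of rank $1$ over $M\otimes_{\Q_p}\breve\Q_p$, so distinct eigenlines of $M$ in $N_L$ are linearly independent. Hence $N_L/\breve L\ell=\oplus_{\sigma\neq1}\breve L\sigma(\ell)$, which is the assertion.
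\end{proof}

\section{Classification of overconvergent representations}\label{sec:class}

Until the proof of Theorem \ref{thm:B} we keep the assumptions of Section \ref{sec:Omega}. Put
$$\Lambda=\prod_{j\geq0}\varphi_F^j\big(Q(u)/Q(0)\big).$$
The $\varphi$-module $\SR\,\rd u/\Lambda$ has Frobenius matrix $f'(u)Q(u)/Q(0)$. It defines the bundle on $X_F$ obtained from $\Omega_F$ by allowing a simple pole at $\tau=\id$. This bundle has degree $1-s$. If $s=1$, it is $\psi\otimes\CO$ for an overconvergent character $\psi:H\rightarrow F^\times$.

Suppose that $s=1$ and that $\psi$ has finite image. Then for some $E'$ there is a nonzero form $\beta\in\SE_{E'}^\dagger\,\rd u/\Lambda$ fixed by $\varphi_F$. Let $c\in\bar K^\times$ be its residue at the point $\theta\varphi_F^{-n}$, which is independent of $n$ for large $n$.

For a continuous homomorphism $a:G\rightarrow F$, the {\it $\tau$-weight} of $a$ is the element $w\in\bar K$ such that $\tau a-w\log\chi$ is a coboundary in $C$ on an open subgroup.

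\begin{lem}\label{lem:abelian}
Suppose that $s=1$ and that $\psi$ has finite image. For $G$ small enough there is a continuous homomorphism $a:G\rightarrow F$ with kernel $G\cap H$. Its $\tau$-weight is $c$ for $\tau=\id$ and $0$ otherwise. In particular, the tower is potentially abelian.
\end{lem}
\begin{proof}
We work over $F$, with $I$ good and close to $0$. Define a derivation $\partial_\beta$ of $\RB^I_{E'}$ by $\rd y=\partial_\beta(y)\beta$. It commutes with $\varphi$, and $\partial_\beta(x)$ is $\Lambda$ times a unit.

The value of $x$ at the unique zero of $\Lambda$ in $\tB^I$ is algebraic over $K$. So for $g$ close to $1$, the quotient $(gx-x)/\partial_\beta(x)$ is a small element of $\tB^I$. The series
$$\sum_{j\geq1}\frac{\partial_\beta^j(x)}{\partial_\beta(x)}\,\frac{a^j}{j!}=a+O(a^2)$$
is an isometric bijection of a small ball in $\tB^I$. Hence there is a unique small $a(g)\in\tB^I$ such that
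\begin{equation}\label{eq:flow}
g(y)=\sum_{j\geq0}\frac{a(g)^j}{j!}\,\partial_\beta^j(y)
\end{equation}
for $y=x$. Then (\ref{eq:flow}) holds for all $y$ in $\RB^I_{E'}$ or in $\RB^{I^\circ}_{E'}$.

Apply $\varphi$ to (\ref{eq:flow}) for $y=x$, and compare with (\ref{eq:flow}) for $y=\varphi(x)$. Since $\partial_\beta\varphi(x)$ is a unit over $I^\circ$, we get $\varphi(a(g))=a(g)$ over $I^\circ$. So $a(g)\in F$, and $g$ acts on $\RB^I_{E'}$ as $\exp(a(g)\partial_\beta)$. Thus $a$ is a continuous homomorphism. Its kernel is $G\cap G_{E'}$, which equals $G\cap H$ for small $G$.

At $\tau=\id$ we have $g(\Lambda)\equiv\exp(a(g)/c)\Lambda\bmod\Lambda^2$. The class of $\Lambda$ is a basis of $C(1)$, so the weight is $c$.

For $\tau\neq\id$, let $x_\tau\in C$ be the value of $x$ at the point above $\tau$. The form $\beta$ is regular there. Choose a primitive $h$ of its $\tau$-conjugate on a small disc containing $x_\tau$, with center and coefficients in a finite extension of $K$. For $g$ close to $1$, (\ref{eq:flow}) gives $g(h(x_\tau))-h(x_\tau)=\tau a(g)$. So the weight is $0$.
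\end{proof}

\begin{prop}\label{prop:exception}
Let $V$ be an overconvergent $L$-representation of $G$ that is not $F$-analytic. Then $s=1$ and $\psi$ has finite image. Moreover, after shrinking $G$, there are elements $A_\sigma\in\End_G(V)$, for $\sigma\neq1$, such that $\Theta_\tau=c\otimes A_\sigma$ for all $\tau\in Z_\sigma$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:decomp} we have $\vartheta=\sum_{\sigma\neq1}\vartheta_\sigma$, where $\vartheta_\sigma$ is a section of $\End(V)\otimes\Omega_\sigma(Z_\sigma)$ fixed by $G\cap H$. Some $\vartheta_\sigma$ is nonzero. The line bundle $\Omega_\sigma(Z_\sigma)$ has degree $(1-s)[L:F]$, so $s=1$ and $\Omega_\sigma(Z_\sigma)=\sigma\psi\otimes\CO$.

It follows that $\sigma\psi^{-1}$ occurs in the restriction of $\End(V)$ to $G\cap H$. So $\sigma\psi$ is overconvergent for $\FS_L$. It is also overconvergent for $\sigma(\FS_L)$. By Theorem \ref{thm:two}, $\psi$ has finite image.

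For every $\sigma\neq1$, the sections of $\Omega_\sigma(Z_\sigma)$ now form the line $L\cdot\sigma(\beta)$. So $\vartheta_\sigma=A_\sigma\otimes\sigma(\beta)$ with $A_\sigma\in\End(V)$. Comparing polar parts gives $\Theta_\tau=c\otimes A_\sigma$. Once $G$ fixes $c$, it commutes with $A_\sigma$, because it commutes with $\Theta_\tau$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:B}.} The conditions are sufficient by Theorem \ref{thm:pos} and Proposition \ref{prop:criterion}. For the converse, let $V$ be overconvergent but not $F_f$-analytic. Then $F_f\neq\Q_p$. Choose a finite Galois extension $L$ of $\Q_p$ containing $F$. By Proposition \ref{prop:field}, we can apply the results of this section to a lift over $F_f$. For that lift $L\otimes_FV$ is overconvergent, being a direct summand of $L\otimes_{F_f}V$. By Proposition \ref{prop:exception} and Lemma \ref{lem:abelian}, the tower is potentially abelian. This proves (a).

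For (b) we twist the action, as is done in \cite[\S1.3]{BF} for Lubin--Tate towers. Sen operators commute with $G$-endomorphisms, so the $A_\sigma$ commute with each other. For $G$ small enough, we define a new action of $G$ on $L\otimes_FV$ by
$$g\star v=\exp\Big(-\sum_{\sigma\neq1}\sigma(a(g))A_\sigma\Big)\,gv.$$
It agrees with the given action on $G\cap H$. By Lemma \ref{lem:abelian}, the $\tau$-weight of $\sigma\circ a$ is $c$ for $\tau\in Z_\sigma$ and $0$ otherwise. So for $\tau\in Z_\sigma$ with $\sigma\neq1$, the new Sen operator is $\Theta_\tau-c\otimes A_\sigma=0$. The new representation is therefore $F_f$-analytic. \qed

\medskip

\noindent{\it Proof of Corollary \ref{cor:C}.} The two forms of (c) agree by Proposition \ref{prop:field}. Theorem \ref{thm:A} shows that (c) implies (a), and (a) clearly implies (b).

Suppose that (b) holds and that $F_f\neq\Q_p$. The Sen operator of the Tate module has eigenvalues $0$ and $1$ at every embedding. By Proposition \ref{prop:exception}, after extension of scalars the Tate module has an endomorphism with two distinct eigenvalues that commutes with an open subgroup of inertia. So the Kummer class of $p$ vanishes over a finite extension of $K$. This is impossible, because $p$ has nonzero valuation. \qed

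\begin{rem}\label{rem:example}
Suppose that $f\in\CO_F[[u]]$, that $a=f'(0)\neq0$, and that no positive power of $a$ lies in a proper subfield of $F$. Then $F_f=F$. Indeed, let $f_L$ be the iterate of $f$ that gives $\varphi_L$, and let $\sigma\in\CW_{F_f}$. By (\ref{eq:stab}) we have $\varphi_L^n\sigma(u)=h(u)$ for some $n$. Here $h\in u\CO_L[[u]]$, since $u$ and $\sigma(u)$ lie in $\RW_L(k_L[[\bar u]]^\perf)$. Then $h\circ f_L=f_L^\sigma\circ h$, so $\sigma(f_L'(0))$ is a positive power of $f_L'(0)$. Comparing valuations shows that $\sigma$ fixes $f_L'(0)$. Thus a positive power of $a$ lies in $F_f$.

In particular, let $F\neq\Q_p$ and $f=u^q+p^nbu$, where $n\geq2$ and $b$ is a principal unit whose logarithm generates $F$. Then $F_f=F$ and $s\geq2$. By Theorem \ref{thm:A} and Proposition \ref{prop:exception}, the overconvergent representations are exactly the $F$-analytic ones, for every choice of $K$ and $(\pi_n)$. The cyclotomic character is not among them.
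\end{rem}

\end{document}
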